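\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sum}{\mathsf{S}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{Total variation bounds with Stein factors\\
for dependent superposition of point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

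\begin{document}
\maketitle

\begin{abstract}
Chen and Xia [\textit{Bernoulli} \textbf{17} (2011) 530--544] bounded the
error of Poisson process approximation for locally dependent
superpositions in three metrics. Two of their bounds carry a Stein
factor, but the total variation bound for the whole process does not. In
this paper, we supply such a factor. Each point receives a weight which
measures how easily it is detected against the Poisson background, and
each pair of dependent points is charged the product of its two weights.
The resulting bound has an absolute constant and no logarithm. It needs
only one level of local dependence and two moments, and it extends the
multivariate Poisson bounds of Roos from independent to dependent
summands. We show that the weights are best possible and that the
analogous bound in terms of Palm couplings is false. Applications are
given to thinned point processes and to renewal processes.
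\end{abstract}

\section{Introduction}

By a theorem of Grigelionis \cite{Gri}, a sum of many independent sparse
point processes is approximately a Poisson process. Schuhmacher
\cite{Sch} estimated the error for weakly dependent summands, using the
version of Stein's method due to Barbour \cite{Bar88} and Barbour and
Brown \cite{BB}. Chen and Xia \cite{CX11}, building on \cite{CX04},
treated locally dependent summands by Palm theory. Their main theorem
bounds the error for the total number of points, the error in the
Wasserstein metric $d_2$ and the error in the total variation metric
$\dTV$ for the whole process. The first two bounds yield a Stein factor of
order $1/\lambda$, where $\lambda$ is the expected number of points. The
third has no such factor and typically grows linearly in $\lambda$.

No factor depending on $\lambda$ alone can remedy this: for the process
$\sum I_i\delta_i$ with independent indicators of means $p_i$, the total
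variation error is of order $1\wedge\sum p_i^2$. The situation changes
when the positions of the points are themselves random. Consider
$\sum I_i\delta_{U_i}$, where all variables are independent and
$U_i\sim Q_i$, and put $\nu=\sum p_iQ_i$ and $q_i=\dd Q_i/\dd\nu$. For a
finite carrier space, Barbour \cite{Bar88} bounded the total variation
error by
\begin{equation}\label{barbour}
\sum_ip_i^2\min\Bigl\{1,\ c_\lambda\int q_i^2\,\dd\nu\Bigr\},
\qquad c_\lambda=\tfrac12+\log^+(2\lambda);
\end{equation}
see also \cite{BHJ}, Chapter 10. The logarithm cannot be removed from the
underlying estimate for the solution of the Stein equation
\cite{Bar05,Rol}. Roos \cite{Roos99} nevertheless removed it from
(\ref{barbour}), at the cost of an absolute constant, and in
\cite{Roos17} he obtained the bound
\begin{equation}\label{roos}
7.8\sum_ip_i^2\int(q_i\wedge1)\,\dd Q_i
\end{equation}
on a general carrier space. His proofs use the method of Kerstan
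\cite{Ker}, which starts from a product of convolution factors and so
relies on independence. For dependent summands, there are one-dimensional
compound Poisson bounds with smoothness factors \cite{BV}, bounds for
$1$-dependent vectors in weaker norms \cite{CV} and bounds for
$m$-dependent vectors without a Stein factor \cite{PT}; see \cite{CR},
Section 7, for further background. We know of no published extension of
(\ref{roos}) to local dependence.

Our main theorem (Theorem \ref{main}) gives such an extension, for
arbitrary superpositions and with no condition on the size or shape of the
dependence neighborhoods. When the points are displaced by a kernel which
spreads them out, it gives in total variation the order that \cite{CX11}
obtains in $d_2$, and it does so with one level of local dependence
instead of two. Our constant is absolute, but we have made no attempt to
keep it small.

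The proof starts from Barbour's immigration--death interpolation, and it
uses the convolution algebra in the manner of Le Cam \cite{LeC}, Kerstan
and Roos. The term responsible for the logarithm is cancelled by a signed
compound Poisson factor. Deterministic factors of this kind are classical
\cite{Pre}; ours is random and is built from the pairs of neighboring
points in the realization. Points with large neighborhoods are handled by
deleting them at suitable random times.

Section \ref{sec:main} contains the main theorem and its corollaries, and
Section \ref{sec:sharp} shows in two ways that it cannot be strengthened.
Thinned processes are treated in Section \ref{sec:thin} and renewal
processes in Section \ref{sec:renewal}.

\section{The main theorem}\label{sec:main}

All carrier spaces below are standard Borel. We write $Q(u)$ for
$\int u\,\dd Q$ and $\|\cdot\|$ for the variation norm, so that
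$\dTV(P,P')=\frac12\|P-P'\|$. Sums and products over the points of a
configuration $\xi$ respect multiplicities, and $|\xi|$ is the number of
points. The letter $C$ denotes an absolute constant, whose value may
change from line to line.

Let $\{\Xi_i,i\in\ci\}$ be a finite or countable collection of point
processes on $\Gamma$, with mean measures $\bl_i$ of total masses
$\lambda_i$. Put $\Xi=\sum_i\Xi_i$ and $\bl=\sum_i\bl_i$, and assume that
$0<\lambda:=\bl(\Gamma)<\infty$. For each $i$, fix a set $A_i\subset\ci$
containing $i$. The local dependence condition of \cite{CX11} is
\begin{itemize}
\item[{[LD1]}] for every $i\in\ci$, the process $\Xi_i$ and the family
$\mathbf X_i:=(\Xi_j)_{j\notin A_i}$ are independent.
\end{itemize}
Let $V_i=\sum_{j\in A_i\setminus\{i\}}\Xi_j$. Under [LD1], the total
variation bound of \cite{CX11}, Theorem 2.1, reads
\begin{equation}\label{cx}
\dTV(\cl(\Xi),\Po(\bl))\le\sum_{i\in\ci}\E\int_\Gamma
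\{\|V_i-V_{i,\alpha}\|+\|\Xi_i-\Xi_{i,(\alpha)}\|\}\,\bl_i(\dd\alpha).
\end{equation}
Here $\Xi_{i,(\alpha)}$ is a reduced Palm process of $\Xi_i$ and
$V_{i,\alpha}$ is a Palm process of $V_i$ with respect to $\Xi_i$, coupled
so that $\sum_{j\notin A_i}\Xi_j+V_{i,\alpha}+\Xi_{i,(\alpha)}
+\delta_\alpha$ is a Palm process of $\Xi$ with respect to $\Xi_i$ at
$\alpha$. In general, we write $\cl_{i,\alpha}(X)$ for the Palm
distribution of a random element $X$ with respect to $\Xi_i$ at $\alpha$,
so that
$\E[\Xi_i(B)1_{\{X\in\cdot\}}]=\int_B\cl_{i,\alpha}(X)\,\bl_i(\dd\alpha)$.

Now let $K$ be a substochastic kernel from $\Gamma$ to a space $S$. Each
point $\alpha$ of $\Xi$, independently of the others, is moved to $\dd z$
with probability $K(\alpha,\dd z)$ and is discarded with the remaining
probability. We denote the resulting process by $\Xi K$. Its mean measure
is $\nu=\int K(\alpha,\cdot)\bl(\dd\alpha)$. The identity kernel gives
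$\Xi$ itself, a one-point space $S$ gives the total count, and other
choices give markings, displacements, thinnings and vectors of counts.
Kernels depending on $i$ are covered by taking $\ci\times\Gamma$ as the
carrier space.

The \emph{weight} of a sub-probability measure $Q$ on $S$ is
\begin{equation}\label{weight}
w(Q)=\sup\{Q(u):\ u\colon S\to[0,1]\text{ measurable},\ \nu(u^2)\le1\},
\end{equation}
and we put $w(\alpha)=w(K(\alpha,\cdot))$. This is a measurable function,
since the supremum can be restricted to a countable family of simple
functions which does not depend on $Q$. We have $w(Q)\le Q(S)$ and
$w(\delta_z)=1\wedge\nu(\{z\})^{-1/2}$. If $Q$ has a density $q$ with
respect to $\nu$, then
\begin{equation}\label{wbounds}
w(Q)^2\le\nu(q^2)\qquad\text{and}\qquad w(Q)^2\le2\,Q(q\wedge1).
\end{equation}
Both follow from the Cauchy--Schwarz inequality, the second by way of
$Q(u)\le Q(q>1)+\nu(q^21_{\{q\le1\}})^{1/2}$. Remark \ref{meaning} gives a
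probabilistic interpretation of $w$.

\begin{Theorem}\label{main}
Let $N_i=\int w\,\dd\Xi_i$ and
\[
b_1=\sum_{i\in\ci}\sum_{j\in A_i}\E N_i\,\E N_j,\qquad
b_2=\sum_{i\in\ci}\Bigl\{\sum_{j\in A_i}\E(N_iN_j)-\bl_i(w^2)\Bigr\}.
\]
If \textup{[LD1]} holds, then
\begin{equation}\label{main1}
\dTV(\cl(\Xi K),\Po(\nu))\le C(b_1+b_2).
\end{equation}
Without any assumption on the dependence,
\begin{equation}\label{main2}
\dTV(\cl(\Xi K),\Po(\nu))\le C(b_1+b_2+b_3),
\end{equation}
where
\[
b_3=\sum_{i\in\ci}\int_\Gamma w(\alpha)\,
\dTV(\cl(\mathbf X_i),\cl_{i,\alpha}(\mathbf X_i))\,\bl_i(\dd\alpha).
\]
\end{Theorem}

The three quantities are weighted versions of those of Arratia, Goldstein
and Gordon \cite{AGG}. In particular, $b_2$ is the expected sum of
$w(\alpha)w(\alpha')$ over ordered pairs of distinct points
$\alpha\in\Xi_i$ and $\alpha'\in\Xi_j$ with $j\in A_i$.

We work in the commutative Banach algebra of finite signed measures on the
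space $\ch$ of finite configurations on $S$. The product is convolution,
which corresponds to independent superposition, and the unit $1$ is the
point mass at the empty configuration. Integrals and expectations of
measures are taken setwise. Let $\pt z$ be the point mass at the
configuration $\delta_z$. For a finite measure $Q$ on $S$, put
\[
\Delta(Q)=\int(\pt z-1)\,Q(\dd z),\qquad\text{so that}\qquad
\pi_t:=\Po(t\nu)=e^{t\Delta(\nu)}.
\]
Smoothness is measured by the seminorms
\[
|a|_k=\sup_{0<t\le1}t^{k/2}\|a\pi_t\|,\qquad k=1,2.
\]
They are at most $\|a\|$, and they do not increase when $a$ is multiplied
by a probability measure. Since $\pi_{s+t}=\pi_s\pi_t$, a Poisson factor
can be shared out equally among the other factors of a product. For
$0<t\le1$, this gives
\begin{equation}\label{share}
|aa'|_2\le2|a|_1|a'|_1,\qquad
\|a_1\cdots a_n\pi_{t/2}\|\le(2n/t)^n|a_1|_2\cdots|a_n|_2 .
\end{equation}

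\begin{Lemma}\label{smooth}
For every sub-probability measure $Q$ on $S$, we have
$|\Delta(Q)|_1\le2w(Q)$.
\end{Lemma}

\begin{proof}
Let $0\le f\in L^2(\nu)$. By the Mecke formula (\cite{LP}, Chapter 4),
$\Delta(f\nu)\pi_t$ has density $\xi\mapsto t^{-1}\xi(f)-\nu(f)$ with
respect to $\pi_t$. This density has mean $0$ and variance $\nu(f^2)/t$,
so
\begin{equation}\label{first}
|\Delta(f\nu)|_1\le\nu(f^2)^{1/2}.
\end{equation}
Write $Q=Q_s+q\nu$, where $Q_s$ is carried by a $\nu$-null set $B$. If
$\nu(q>0)\le1$, then the indicator of $B\cup\{q>0\}$ is admissible in
(\ref{weight}). Hence $w(Q)=Q(S)$, and the claim follows from
$\|\Delta(Q)\|\le2Q(S)$. Otherwise, there is a $c>0$ for which the function
$u$ equal to $1$ on $B$ and to $1\wedge(q/c)$ elsewhere satisfies
$\nu(u^2)=1$. Then $Q=Q'+cu\nu$, where $Q'=Q_s+(q-c)^+\nu$ is carried by
$\{u=1\}$. Thus $w(Q)\ge Q(u)=Q'(S)+c$, while (\ref{first}) gives
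$|\Delta(Q)|_1\le2Q'(S)+c$.
\end{proof}

We deduce the theorem from a proposition in which a point may be replaced
by a whole random configuration. The extra generality is used in
Section \ref{sec:renewal}.

Let $\Theta$ be a point process on a space $\mathbb X$, with finite mean
measure $\mu$ and Palm processes $\Theta_x$. Let $\sim$ be a measurable,
symmetric and reflexive relation on $\mathbb X$; related elements are
called neighbors. For a configuration $\xi$, let $\xi_{[x]}$ be its
restriction to the neighbors of $x$, and let $\xi^x=\xi-\xi_{[x]}$. Let
$x\mapsto P_x$ be a probability kernel from $\mathbb X$ to $\ch$, and put
$\Delta_x=P_x-1$.

\begin{Proposition}\label{key}
Let $\nu$ be any finite measure on $S$, and let
$v\colon\mathbb X\to[0,2]$ be measurable with $|\Delta_x|_1\le v(x)$ for
all $x$. Define $\rho=\int\Delta_x\,\mu(\dd x)-\Delta(\nu)$ and
\begin{gather*}
\beta_1=\iint_{x\sim y}v(x)v(y)\,\mu(\dd x)\mu(\dd y),\qquad
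\beta_2=\E\sum_{x\in\Theta}\ \sum_{y\in\Theta-\delta_x,\ y\sim x}v(x)v(y),\\
\beta_3=\int v(x)\,\dTV\bigl(\cl(\Theta^x),\cl((\Theta_x)^x)\bigr)\,\mu(\dd x).
\end{gather*}
Then
\[
\Bigl\|\E\prod_{x\in\Theta}P_x-\pi_1\Bigr\|
\le C(\beta_1+\beta_2+\beta_3+|\rho|_2).
\]
\end{Proposition}

\begin{proof}
Put $\beta=\beta_1+\beta_2+|\rho|_2$, which we may assume to be finite.
For a function $\phi(x,\eta)$ of a point and a configuration, write
\[
\Sum^\pm_\xi[\phi(x,\eta)]=\sum_{x\in\xi}\phi(x,\xi-\delta_x)
\pm\int\phi(x,\xi)\,\mu(\dd x).
\]
Thus, inside the brackets, $\eta$ stands for $\xi-\delta_x$ or for $\xi$,
and in both cases $\eta^x=\xi^x$. Define
\[
L(x,\eta)=\eta_{[x]}(v),\qquad \ell(x)=\int_{y\sim x}v(y)\,\mu(\dd y),
\qquad R(x,\xi)=L(x,\xi-\delta_x)+\ell(x)\quad(x\in\xi).
\]

\medskip\noindent\textit{Step 1. The interpolation.}
For $0\le t\le1$, consider the probability measure
$M_t(\xi)=\prod_{x\in\xi}(1+(1-t)\Delta_x)$. We have to compare
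$\E M_0(\Theta)$ with $\pi_1$, and we note that $M_1(\xi)=1$. Changing one
factor at a time shows that
\begin{equation}\label{Mbounds}
|M_t(\xi)-1|_1\le\xi(v),\qquad |M_0(\xi)-M_t(\xi)|_1\le t\,\xi(v).
\end{equation}
Define a signed measure $\tau(\xi)$ and a number $D(\xi)$ by
\begin{align*}
\tau(\xi)&=\rho+\Sum^-_\xi\bigl[\Delta_x\{M_0(\eta_{[x]})-1\}\bigr],\\
D(\xi)&=|\rho|_2+\Sum^+_\xi[v(x)L(x,\eta)]
=|\rho|_2+\sum_{y\in\xi}v(y)R(y,\xi).
\end{align*}
The last equality uses the symmetry of $\sim$, and it shows that
$\E D(\Theta)=\beta$.

Removing a point $y$ from $\xi$ decreases $D$ by
$v(y)\{2L(y,\xi-\delta_y)+\ell(y)\}$. In $\tau$, it removes the summand
belonging to $y$, and it changes each other summand or integrand with
$x\sim y$ by $\Delta_x\Delta_y$ times a probability measure. By
(\ref{share}) and (\ref{Mbounds}), it follows that, for $\xi'\le\xi$,
\begin{equation}\label{Dlip}
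\tfrac12|\tau(\xi)-\tau(\xi')|_2\le D(\xi)-D(\xi')
\le2\sum_{y\in\xi-\xi'}v(y)R(y,\xi).
\end{equation}
Taking $\xi'=0$ gives $|\tau(\xi)|_2\le2D(\xi)$.

If $|a|_2$ and $|a'|_2$ are at most $1/10$, then (\ref{share}) and
$n^n\le e^nn!$ give
\begin{equation}\label{exp}
\|e^{ta}\pi_{t/2}\|\le\sum_{n\ge0}(e/5)^n,\qquad
\|(e^{ta}-e^{ta'})\pi_{t/2}\|\le2e\,|a-a'|_2\sum_{n\ge1}n(e/5)^{n-1}.
\end{equation}
Let $g(\xi)=(1-20D(\xi))^+$ and
$W_t(\xi)=g(\xi)e^{t\tau(\xi)}\pi_{t/2}$. We claim that, for
$\xi'\le\xi$,
\begin{equation}\label{Wbounds}
\begin{gathered}
\|W_t(\xi)\|\le C,\qquad \|W_t(\xi)-\pi_{t/2}\|\le CD(\xi),\\
\|W_t(\xi)-W_t(\xi')\|\le C\{D(\xi)-D(\xi')\}.
\end{gathered}
\end{equation}
The first two bounds are trivial if $D(\xi)\ge1/20$, and otherwise they
follow from (\ref{exp}). For the third, write the difference as
\[
g(\xi)\{e^{t\tau(\xi)}-e^{t\tau(\xi')}\}\pi_{t/2}
+\{g(\xi)-g(\xi')\}e^{t\tau(\xi')}\pi_{t/2}.
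\]
The first term vanishes unless $D(\xi')\le D(\xi)<1/20$, and the second
vanishes unless $D(\xi')<1/20$. So (\ref{Dlip}) and (\ref{exp}) apply.

The interpolating measure is
\[
\Phi_t(\xi)=W_t(\xi)M_t(\xi)\pi_{t/2}=g(\xi)e^{t\tau(\xi)}M_t(\xi)\pi_t .
\]
By (\ref{Wbounds}), it satisfies
\begin{equation}\label{ends}
\|\Phi_0(\xi)-M_0(\xi)\|+\|\Phi_1(\xi)-\pi_1\|\le CD(\xi),\qquad
\|\Delta_x\Phi_t(\xi)\|\le Cv(x)t^{-1/2}.
\end{equation}

\medskip\noindent\textit{Step 2. The derivative.}
The map $t\mapsto\Phi_t(\xi)$ is continuously differentiable in norm.
Since $\rho+\Delta(\nu)=\int\Delta_x\,\mu(\dd x)$, its derivative is
\begin{equation}\label{deriv}
\dot\Phi_t(\xi)=W_t(\xi)\pi_{t/2}\,\Sum^-_\xi
\bigl[\Delta_x\{(M_0(\eta_{[x]})-1)M_t(\xi)-M_t(\eta)\}\bigr].
\end{equation}
In particular, $\|\dot\Phi_t(\xi)\|\le C(|\xi|+\mu(\mathbb X))$, which
justifies the use of Fubini's theorem below. Abbreviate
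$m_0=M_0(\eta_{[x]})$, $m=M_t(\eta_{[x]})$ and $m'=M_t(\xi_{[x]})$. The
expression in braces in (\ref{deriv}) equals
\[
\{(m_0-1)m'-m\}M_t(\xi^x)=\{(m_0-m)m'+(m-1)(m'-1)-1\}M_t(\xi^x).
\]
Therefore
\begin{equation}\label{split}
\dot\Phi_t(\xi)=-\Sum^-_\xi[\Delta_x\Phi_t(\xi^x)]+r_t(\xi),
\end{equation}
where
\begin{multline*}
r_t(\xi)=\Sum^-_\xi\Bigl[\Delta_x\pi_{t/2}M_t(\xi^x)\bigl\{
W_t(\xi)(m_0-m)m'\\
{}+W_t(\xi)(m-1)(m'-1)+\bigl(W_t(\xi^x)-W_t(\xi)\bigr)\bigr\}\Bigr].
\end{multline*}

We bound the three terms in turn, writing $v=v(x)$, $L=L(x,\eta)$ and
$h_t(s)=1\wedge(s/\sqrt t)$. By (\ref{share}) and (\ref{Mbounds}),
\[
\|\Delta_x(m_0-m)\pi_{t/2}\|\le4vL.
\]
The measures $\Delta_x$, $m-1$ and $m'-1$ have norm at most $2$, and their
seminorms $|\cdot|_1$ are at most $v$, $L$ and $v+L$, respectively. Giving
each of them a factor $\pi_{t/6}$, we get
\[
\|\Delta_x(m-1)(m'-1)\pi_{t/2}\|\le Ch_t(v)h_t(L)h_t(v+L).
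\]
Finally, by (\ref{Dlip}) and (\ref{Wbounds}),
\[
\|\Delta_x\pi_{t/2}\{W_t(\xi^x)-W_t(\xi)\}\|
\le Ct^{-1/2}v(x)\sum_{y\in\xi_{[x]}}v(y)R(y,\xi).
\]
In this last bound, we sum and integrate over $x\sim y$ first. Altogether,
\begin{equation}\label{rbound}
\begin{split}
\|r_t(\xi)\|\le{}&C\,\Sum^+_\xi\bigl[vL+h_t(v)h_t(L)h_t(v+L)\bigr]\\
&+Ct^{-1/2}\sum_{y\in\xi}v(y)R(y,\xi)\{R(y,\xi)+v(y)\}.
\end{split}
\end{equation}

\medskip\noindent\textit{Step 3. Deleting points with large neighborhoods.}
The last sum in (\ref{rbound}) is quadratic in $R$, whereas $D$ is linear.
We therefore delete each point $y$ of $\Theta$ at a time of order
$R_y^{-2}$, where $R_y=R(y,\Theta)$.

Given $\Theta$, let each of its points $x$ carry an independent Poisson
process of rate $v(x)$ on $(0,\infty)$. We call the points of this process
the \emph{alarms} of $x$ and regard them as located at $x$. Add an
independent Poisson process of \emph{background alarms} on
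$\mathbb X\times(0,\infty)$, with intensity $v(x)\mu(\dd x)\,\dd s$. For a
point $y$ of $\Theta$, consider the alarms which are located at neighbors
of $y$ and are not carried by $y$ itself. Let $\kappa_y$ be the time of the
second of them, and put
\[
\Theta(t)=\sum_{y\in\Theta}1_{\{\kappa_y>\sqrt t\}}\delta_y,
\qquad 0\le t\le1.
\]
If $R_y=0$, then $\kappa_y=\infty$ and $y$ contributes nothing to the sums
over $y$ below. Otherwise, $\kappa_y$ has conditional density
$R_y^2se^{-R_ys}$, so
\begin{equation}\label{gamma}
\E(\kappa_y\mid\Theta)=2/R_y,\qquad \E(\kappa_y^{-1}\mid\Theta)=R_y .
\end{equation}

Apply (\ref{rbound}) with $\xi=\Theta(t)$. The first term can only increase
if $\Theta(t)$ is replaced by $\Theta$, and
\[
\int_0^1h_t(v)h_t(L)h_t(v+L)\,\dd t
\le\int_0^\infty\frac{v\wedge L}{\sqrt t}\,h_t(v+L)^2\,\dd t
=4(v\wedge L)(v+L)\le8vL .
\]
In the second term, the point $y$ is present only for $t<\kappa_y^2$. As
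$v\le2$, the integral of this term over $[0,1]$ is at most
$C\sum_{y\in\Theta}v(y)R_y(R_y\kappa_y+2)$. By (\ref{gamma}),
\begin{equation}\label{rint}
\E\int_0^1\|r_t(\Theta(t))\|\,\dd t\le C\,\E D(\Theta)=C\beta .
\end{equation}

The path $t\mapsto\Phi_t(\Theta(t))$ has finitely many jumps. If several
points are deleted at the same time, we remove them one after another. By
(\ref{Dlip}) and (\ref{Wbounds}), removing $y$ at time $t=\kappa_y^2$
changes $\Phi_t$ in norm by at most
\[
Cv(y)R_y+C\|\Delta_y\pi_{t/2}\|\le Cv(y)(R_y+\kappa_y^{-1}).
\]
By (\ref{gamma}) again, the expected sum of the norms of the jumps is at
most $C\beta$. We have $\Theta(0)=\Theta$ and
$D(\Theta(1))\le D(\Theta)$. Hence (\ref{ends}), (\ref{split}) and
(\ref{rint}) yield
\begin{equation}\label{reduced}
\|\E M_0(\Theta)-\pi_1\|\le C\beta+\int_0^1\|G_t\|\,\dd t,\qquad
G_t:=\E\,\Sum^-_{\Theta(t)}[\Delta_x\Phi_t(\Theta(t)^x)].
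\end{equation}

\medskip\noindent\textit{Step 4. The Palm identity.}
Let $\Psi_x(t)$ be the configuration obtained by applying the deletion rule
to $\Theta^x$, using only the background alarms and the alarms carried by
points of $\Theta^x$. Put
\[
G_t'=\E\,\Sum^-_{\Theta}[\Delta_x\Phi_t(\Psi_x(t))].
\]
Consider a term $(x,\eta)$ of $\Sum^-_\Theta$. Suppose that, up to time
$\sqrt t$, no point of $\eta_{[x]}$ has an alarm and no background alarm
is located at a neighbor of $x$. Then $\Psi_x(t)=\Theta(t)^x$, because the
only other alarms ignored in forming $\Psi_x(t)$ are located at $x$, which
is not a neighbor of any point of $\Theta^x$. Moreover, if the term comes
from a point $x$ of $\Theta$, then this point belongs to $\Theta(t)$. So,
on this event, the term is the same in $G_t$ and $G_t'$. The conditional
probability of the complementary event, given $\Theta$, is at most
$\sqrt t\,\{L(x,\eta)+\ell(x)\}$. By the last bound in (\ref{ends}),
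\begin{equation}\label{GG}
\|G_t-G_t'\|\le C\,\E\,\Sum^+_\Theta[v(x)\{L(x,\eta)+\ell(x)\}]
=C(\beta_2+3\beta_1).
\end{equation}

Averaging $\Delta_x\Phi_t(\Psi_x(t))$ over the alarms gives a measure
$H_t(x,\Theta^x)$ which depends on $\Theta$ only through $\Theta^x$ and has
norm at most $Cv(x)t^{-1/2}$. By the definition of the Palm process,
\[
G_t'=\int\bigl\{\E H_t(x,(\Theta_x)^x)-\E H_t(x,\Theta^x)\bigr\}\,\mu(\dd x),
\]
so that $\|G_t'\|\le C\beta_3t^{-1/2}$. Inserting this and (\ref{GG}) into
(\ref{reduced}) proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mathbb X=\ci\times\Gamma$ and $\Theta=\sum_i\delta_i\otimes\Xi_i$.
Declare $(i,\alpha)\sim(j,\alpha')$ if $j\in A_i$ or $i\in A_j$. For
$x=(i,\alpha)$, let $P_x=1+\Delta(K(\alpha,\cdot))$. Then
$\E\prod_{x\in\Theta}P_x=\cl(\Xi K)$ and $\rho=0$. By Lemma \ref{smooth},
we can take $v(x)=2w(\alpha)$. Making the neighborhoods symmetric at most
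doubles the sums over pairs, so $\beta_1\le8b_1$ and $\beta_2\le8b_2$.
Since $\Theta^x$ is a function of $\mathbf X_i$, we also have
$\beta_3\le2b_3$. This proves (\ref{main2}). Under [LD1],
$\cl_{i,\alpha}(\mathbf X_i)=\cl(\mathbf X_i)$ for $\bl_i$-almost all
$\alpha$, so $b_3=0$ and (\ref{main1}) follows.
\end{proof}

\begin{Remark}
Up to the constant, Proposition \ref{key} also contains (\ref{cx}). Give
the points of $\Xi$ independent uniform labels, and let $\sim$ be equality
on $\Gamma\times[0,1]$. Then $\beta_1=\beta_2=0$, and we obtain the bound
\[
C\int w(\alpha)\,\dTV(\cl(\Xi),\cl(\Xi_{(\alpha)}))\,\bl(\dd\alpha),
\]
where $\Xi_{(\alpha)}$ is the reduced Palm process of $\Xi$. The integral
is at most the right-hand side of (\ref{cx}), because $w\le1$, $\dTV$ is
convex and distinct configurations differ by at least $1$ in variation
norm.
\end{Remark}

\begin{Corollary}\label{dens}
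Assume \textup{[LD1]}. Suppose that each $K(\alpha,\cdot)$ is a probability
measure with a density $k_\alpha$ with respect to $\bar\nu=\nu/\lambda$,
and that $\bar\nu(k_\alpha^2)\le B$ for all $\alpha$. Then
\begin{equation}\label{moment}
\dTV(\cl(\Xi K),\Po(\nu))\le C\Bigl(1\wedge\frac B\lambda\Bigr)
\sum_{i\in\ci}\{\lambda_i\E|V_i|+\E(|V_i|\cdot|\Xi_i|)+\lambda_i^2
+\E|\Xi_i|^2-\lambda_i\}.
\end{equation}
\end{Corollary}

\begin{proof}
By (\ref{wbounds}), $w^2\le1\wedge(B/\lambda)$. The quantity $b_1+b_2$ is
the integral of $w(\alpha)w(\alpha')$ against a positive measure whose
total mass is the sum in (\ref{moment}).
\end{proof}

The sum in (\ref{moment}) is the one appearing in the $d_2$ bound (2.6) of
\cite{CX11}, which assumes a second level of local dependence.

\begin{Corollary}[cf.\ \cite{CX11}, Corollary 2.3]\label{marked}
Let $\{I_i,i\in\ci\}$ be indicators with summable means $p_i$, such that
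each $I_i$ is independent of $\{I_j,j\notin A_i\}$. Let $U_i\sim Q_i$ be
independent of each other and of the indicators. With $\nu=\sum_ip_iQ_i$
and $w_i=w(Q_i)$,
\[
\dTV\Bigl(\cl\Bigl(\sum_{i\in\ci}I_i\delta_{U_i}\Bigr),\Po(\nu)\Bigr)
\le C\sum_{i\in\ci}\Bigl\{\sum_{j\in A_i\setminus\{i\}}w_iw_j\E I_iI_j
+\sum_{j\in A_i}w_iw_jp_ip_j\Bigr\}.
\]
\end{Corollary}

\begin{proof}
Take $\Gamma=\ci$, $\Xi_i=I_i\delta_i$ and $K(i,\cdot)=Q_i$ in
(\ref{main1}).
\end{proof}

For independent indicators, the bound is $C\sum_ip_i^2w_i^2$. By
(\ref{wbounds}), it contains (\ref{roos}) up to the constant.

\begin{Example}
Let $J_1,\dots,J_n$, $n\ge3$, be independent indicators with mean $p>0$,
arranged cyclically, and let $I_i=J_iJ_{i+1}$. Fix an integer
$1\le m\le n$, and let $U_i$ be uniform on the arc $[i/n,(i+m)/n)$ of the
circle of unit length. Then $\nu$ is $np^2$ times Lebesgue measure and
$w_i^2\le1/(mp^2)$. Corollary \ref{marked} bounds the error by $Cnp/m$,
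whereas the total variation bound of \cite{CX11}, Corollary 2.3, is
$n(2p^3+3p^4)$. If $m$ is a fixed fraction of $n$, the former is of order
$p$ for every $n$.
\end{Example}

\section{Sharpness of the main theorem}\label{sec:sharp}

We first show that (\ref{main1}) is attained, up to the constant, for every
mean measure and every admissible pair of marks.

\begin{Theorem}\label{lower}
Let $\nu$ be a finite measure and $Q_1,Q_2$ be probability measures on $S$.
Let $\varepsilon>0$ satisfy $\varepsilon(Q_1+Q_2)\le\nu$. Let $Y$ be the
independent superposition of a Poisson process with mean measure
$\nu_0=\nu-\varepsilon(Q_1+Q_2)$ and a $\Po(\varepsilon)$ number of
independent pairs of points with law $Q_1\otimes Q_2$. Then
\[
\dTV(\cl(Y),\Po(\nu))\ge\varepsilon\,w(Q_1)w(Q_2)/40 .
\]
Moreover, $Y$ has representations $\Xi K$ with independent components for
which $b_1+b_2$ is arbitrarily close to $2\varepsilon\,w(Q_1)w(Q_2)$.
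\end{Theorem}

\begin{proof}
Let $u_1,u_2$ be admissible in (\ref{weight}). Then so is $u=(u_1+u_2)/2$.
With $Z\sim\Po(\nu)$ and $z_j=Q_j(e^{\ii u}-1)$, we have
\[
\E e^{\ii Y(u)}=e^{\varepsilon z_1z_2}\,\E e^{\ii Z(u)},\qquad
|\E e^{\ii Z(u)}|=e^{-\nu(1-\cos u)}\ge e^{-1/2}.
\]
Also, $\sin(1)\,Q_j(u)\le|z_j|\le Q_j(u)$. In particular,
$\varepsilon|z_1z_2|\le\frac\varepsilon2\{Q_1(u^2)+Q_2(u^2)\}\le\frac12$.
Since $|e^z-1|\ge|z|/2$ for $|z|\le1/2$,
\[
2\,\dTV(\cl(Y),\Po(\nu))\ge|\E e^{\ii Y(u)}-\E e^{\ii Z(u)}|
\ge\tfrac18e^{-1/2}\sin^2(1)\,\varepsilon\,Q_1(u_1)Q_2(u_2).
\]
Taking suprema proves the lower bound, as $e^{-1/2}\sin^2(1)/16>1/40$.

For the representation, take $\Gamma=\{0,1,2\}$ and $K(j,\cdot)=Q_j$, where
$Q_0$ is a probability measure with $\nu_0=\nu_0(S)Q_0$. For $1\le i\le n$,
let $\Xi_i=X_i\delta_0+X_i'(\delta_1+\delta_2)$, where
$X_i\sim\Po(\nu_0(S)/n)$ and $X_i'\sim\Po(\varepsilon/n)$ are all
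independent. With $A_i=\{i\}$, we get $b_1=O(1/n)$ and
$b_2=2\varepsilon\,w(Q_1)w(Q_2)+O(1/n)$.
\end{proof}

Consequently, suppose that (\ref{main1}) remains true when the charge
$w(Q_1)w(Q_2)$ for a pair is replaced by another finite symmetric function
$k_\nu(Q_1,Q_2)$. Then $k_\nu(Q_1,Q_2)\ge w(Q_1)w(Q_2)/(80C)$ for all
$Q_1,Q_2$ dominated by a multiple of $\nu$. This is optimality among bounds
which add up the contributions of the pairs. For a particular process, the
true error may be smaller.

\begin{Remark}\label{meaning}
Let $Z\sim\Po(\nu)$ and $U\sim Q$ be independent. The same test function
$e^{\ii\xi(u)}$, together with Lemma \ref{smooth}, shows that
\[
w(Q)/4\le\dTV(\cl(Z+\delta_U),\cl(Z))\le w(Q).
\]
Thus the weight measures how visible one extra point is against the Poisson
background.
\end{Remark}

Theorem \ref{main} is stated in terms of moments, whereas (\ref{cx}) is
stated in terms of Palm couplings. It is natural to ask for the stronger
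bound
\begin{equation}\label{palm}
\dTV(\cl(\Xi K),\Po(\nu))\le c\sum_{i\in\ci}\E\int_\Gamma w(\alpha)
\{\|V_i-V_{i,\alpha}\|_w+\|\Xi_i-\Xi_{i,(\alpha)}\|_w\}\,\bl_i(\dd\alpha),
\end{equation}
where $\|\cdot\|_w$ is the integral of $w$ against the variation measure.
This bound is false. Like R\"ollin \cite{Rol}, we use a local perturbation
of a bivariate Poisson law. Ours comes from the following theorem of
Ornstein \cite{Orn}: for every $A>0$, there is a smooth function $f$ of
compact support on $\mathbb R^2$ such that
$\|\partial_1\partial_2f\|_{L^1}>
A(\|\partial_1^2f\|_{L^1}+\|\partial_2^2f\|_{L^1})$.

\begin{Theorem}\label{nopalm}
There is no absolute constant $c$ for which \textup{(\ref{palm})} holds,
even when $\ci$ has one element, $\Gamma=\{1,2\}$ and $K$ is the identity.
\end{Theorem}

\begin{proof}
Fix $c>0$. For functions on $\Z^2$, let
$\nabla_j\psi(k)=\psi(k+e_j)-\psi(k)$, where $e_j$ is the $j$th unit vector.
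If $\psi(k)=f(k/m)$ with $f$ smooth and of compact support, then
$\|\nabla_i\nabla_j\psi\|_1\to\|\partial_i\partial_jf\|_{L^1}$ as
$m\to\infty$. By Ornstein's theorem, there is therefore a finitely
supported $\psi$ such that $\sigma=\nabla_1\nabla_2\psi$ satisfies
\begin{equation}\label{orn}
\tfrac12\|\sigma\|_1>c\,(\|\nabla_1^2\psi\|_1+\|\nabla_2^2\psi\|_1).
\end{equation}
Identify configurations with elements of $\Z_+^2$. For a large integer $n$,
put $\mathbf n=(n,n)$ and
\[
P(k)=\Po(n)\{k_1\}\,\Po(n)\{k_2\}+\varepsilon\sigma(k-\mathbf n),
\]
with $\varepsilon>0$ so small that $P\ge0$. Since $\sigma$ annihilates
affine functions, $P$ is a probability distribution with mean $\mathbf n$.
Let $\Xi\sim P$. The left-hand side of (\ref{palm}) is
$\varepsilon\|\sigma\|_1/2$. As $w\equiv n^{-1/2}$, the right-hand side is
$c\sum_{j=1}^2\E\|\Xi-\Xi_{(j)}\|$.

The reduced Palm process $\Xi_{(j)}$ has law $P_j(k)=(k_j+1)P(k+e_j)/n$, so
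\[
(P_j-P)(\mathbf n+k)=\varepsilon\{\nabla_j\sigma(k)
+n^{-1}(k_j+1)\sigma(k+e_j)\}.
\]
Let $\phi$ be $1$-Lipschitz for the $\ell^1$ distance, with $\phi(0)=0$.
Since $\nabla_j\sigma=\nabla_{3-j}\nabla_j^2\psi$, summation by parts gives
$|\sum_k\phi(k)\nabla_j\sigma(k)|\le\|\nabla_j^2\psi\|_1$. The second term
in the braces contributes $O(1/n)$, with a constant depending only on
$\psi$. By Kantorovich--Rubinstein duality, there are couplings with
\[
\sum_{j=1}^2\E\|\Xi-\Xi_{(j)}\|
\le\varepsilon\{\|\nabla_1^2\psi\|_1+\|\nabla_2^2\psi\|_1+O(1/n)\}.
\]
In view of (\ref{orn}), the bound (\ref{palm}) fails for large $n$.
\end{proof}

\section{Superposition of thinned dependent point processes}\label{sec:thin}

Let $(\Xi K)^p$ be obtained from $\Xi K$ by keeping each point
independently with probability $p\in(0,1]$. Thinning gains a power of $p$
on top of the Stein factor.

\begin{Theorem}\label{thin}
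With $b_1,b_2,b_3$ computed for the unthinned process as in
Theorem \ref{main},
\[
\dTV(\cl((\Xi K)^p),\Po(p\nu))\le C\{p(b_1+b_2)+\sqrt p\,b_3\}.
\]
In particular, under the assumptions of Corollary \ref{dens}, the distance
is at most $p$ times the right-hand side of \textup{(\ref{moment})}.
\end{Theorem}

\begin{proof}
The thinned process corresponds to the kernel $pK$ and the mean measure
$p\nu$. If $0\le u\le1$ and $p\nu(u^2)\le1$, then $\sqrt p\,u$ is
admissible in (\ref{weight}), so
$p\int u(z)K(\alpha,\dd z)\le\sqrt p\,w(\alpha)$. The weights for the
thinned process are therefore at most $\sqrt p\,w$, and (\ref{main2})
applies.
\end{proof}

\begin{Remark}
For the total count, \cite{CX11}, Theorem 3.1, multiplies the sum in
(\ref{moment}) by $p(1\wedge\lambda^{-1})$, while its total variation bound
for the process has the factor $p$ only. For bounded $B$,
Theorem \ref{thin} gives the smaller order for the whole displaced process.
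\end{Remark}

\section{Superposition of renewal processes}\label{sec:renewal}

The points of a renewal process are not independent displacements of
underlying points. Even so, a bounded inter-arrival density is enough to
produce a Stein factor in total variation, with no added noise. We first
extend Lemma \ref{smooth} to random configurations. In this section,
$\lambda=\nu(S)$ and $\bar\nu=\nu/\lambda$.

\begin{Lemma}\label{janossy}
Let $P$ be the law of a point process on $S$ with mean measure $Q$, and
suppose that
\[
P=P(\{0\})\cdot1+\sum_{k\ge1}\frac1{k!}\int_{S^k}
\pt{z_1}\cdots\pt{z_k}\,j_k(z)\,\bar\nu^{\otimes k}(\dd z),
\]
where $0\le j_k\le a\theta^{k-1}$ for some $a\ge0$ and $0\le\theta\le1$.
Then
\[
|P-1|_1\le ea/\sqrt\lambda,\qquad |P-1-\Delta(Q)|_2\le2a\theta/\lambda .
\]
\end{Lemma}

\begin{proof}
Let $\phi$ be bounded and measurable on $S^2$, and put
$\gamma=\iint(\pt z-1)(\pt{z'}-1)\phi(z,z')\,\nu(\dd z)\nu(\dd z')$. By the
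Mecke formula, the density of $\gamma\pi_t$ with respect to $\pi_t$ is
$t^{-2}$ times the double Wiener--It\^o integral of $\phi$. That integral
has second moment at most $2t^2\|\phi\|^2_{L^2(\nu\otimes\nu)}$; see
\cite{LP}, Chapter 12. Hence
\begin{equation}\label{second}
|\gamma|_2\le\sqrt2\,\|\phi\|_{L^2(\nu\otimes\nu)}.
\end{equation}
The measures $P-1$ and $P-1-\Delta(Q)$ are obtained by integrating,
respectively,
\begin{align*}
\prod_{r=1}^k\pt{z_r}-1&=\sum_r(\pt{z_r}-1)\prod_{l>r}\pt{z_l},\\
\prod_{r=1}^k\pt{z_r}-1-\sum_r(\pt{z_r}-1)
&=\sum_{r<s}(\pt{z_r}-1)(\pt{z_s}-1)\prod_{l>s}\pt{z_l}
\end{align*}
against $j_k\bar\nu^{\otimes k}/k!$ and summing over $k$. In each term,
integrate first over $z_r$, or over $(z_r,z_s)$, and apply (\ref{first}) or
(\ref{second}). The two seminorms are then at most
\[
\sum_{k\ge1}\frac k{k!}\,\frac{a\theta^{k-1}}{\sqrt\lambda}
=\frac{ae^\theta}{\sqrt\lambda}
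\qquad\text{and}\qquad
\sum_{k\ge2}\frac1{k!}\binom k2\frac{\sqrt2\,a\theta^{k-1}}{\lambda}
=\frac{a\theta e^\theta}{\sqrt2\,\lambda}.\qedhere
\]
\end{proof}

We allow the inter-arrival distributions to be random and locally
dependent.

\begin{Theorem}\label{renewal}
Let $F_1,\dots,F_n$ be random distributions on $(0,\infty)$ with finite
means $m_i$, such that each $F_i$ is independent of $\{F_j,j\notin A_i\}$.
Suppose that $F_i$ has a density on $[0,T]$ with essential supremum
$\theta_i/T$, where $\theta_i\le1$. Given the $F_i$, let the $\Xi_i$ be
independent stationary renewal processes with inter-arrival distributions
$F_i$, restricted to $[0,T]$. Put $a_i=T/m_i$ and $\lambda=\sum_i\E a_i$,
and let $\bl$ be the mean measure of $\Xi=\sum_i\Xi_i$. Then
\[
\dTV(\cl(\Xi),\Po(\bl))\le\frac C\lambda\sum_{i=1}^n\Bigl\{\E(a_i\theta_i)
+\sum_{j\in A_i\setminus\{i\}}\E(a_ia_j)+\sum_{j\in A_i}\E a_i\,\E a_j\Bigr\}.
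\]
\end{Theorem}

\begin{proof}
The bound on the density implies that $m_i\ge T/2$, so $\lambda<\infty$.
Take $S=[0,T]$ and $\nu=\bl$. Then $\bar\nu$ is the uniform distribution,
and the conditional mean measure of $\Xi_i$ is $a_i\bar\nu$. Let $f_i$ be
the density of $F_i$ on $[0,T]$. Given $F_i$, the Lebesgue density for
$\Xi_i$ to consist of exactly the points $z_1<\dots<z_k$ is
\[
\frac{1-F_i(z_1)}{m_i}\,\{1-F_i(T-z_k)\}\prod_{r=2}^kf_i(z_r-z_{r-1})
\le T^{-k}a_i\theta_i^{k-1}.
\]
So the conditional law $P_{(i,F_i)}$ of $\Xi_i$ satisfies the hypothesis of
Lemma \ref{janossy} with $a=a_i$ and $\theta=\theta_i$. Apply
Proposition \ref{key} to $\Theta=\sum_i\delta_{(i,F_i)}$, with neighbors
defined as in the proof of Theorem \ref{main} and with
$v(i,F_i)=2\wedge(ea_i/\sqrt\lambda)$. Then $\beta_3=0$, the quantities
$\beta_2$ and $\beta_1$ are bounded by $C/\lambda$ times the second and
third sums, and
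\[
|\rho|_2=\Bigl|\sum_{i=1}^n\E\{P_{(i,F_i)}-1-\Delta(a_i\bar\nu)\}\Bigr|_2
\le\frac2\lambda\sum_{i=1}^n\E(a_i\theta_i).\qedhere
\]
\end{proof}

\begin{Remark}
Suppose that all the $F_i$ equal a fixed distribution $F$, with mean $m$
and density at most $\theta/T$ on $[0,T]$. Then, for every $n$,
\[
\dTV(\cl(\Xi),\Po(\bl))\le C(\theta+T/m).
\]
A bound which is uniform in $n$ is given in \cite{CX11}, Remark 4.3, for
the weaker metric $d_2$, while the right-hand side of (\ref{cx}) is
proportional to $n$. Some regularity of $F$ is needed in total variation.
If $F$ has an atom at $s\in(0,T)$, then the probability that $\Xi$ has two
points at distance exactly $s$ tends to $1$ as $n\to\infty$, whereas for
the Poisson process it is $0$.
\end{Remark}

\end{document}
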